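\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ind}{ind}
\title{\Large\bfseries Approximate Spectral Synthesis without Radial Symmetry or Hyponormality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
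We prove that weak approximate spectral synthesis holds in every reproducing kernel Hilbert space of holomorphic functions on the disc whose shift is a contraction, or merely polynomially bounded. This removes both radiality and hyponormality from a recent theorem of Lin, Lu and Zu. The proof also applies to $H^\infty$-submodules over any domain in $\C^d$. In weighted Bergman spaces on the disc, radial or not, we show that an invariant subspace is a strong limit of subspaces defined by finitely many zeros exactly when its index is at most one. We also obtain strong approximation for every invariant subspace of the standard spaces lying between the Hardy and Dirichlet spaces. This settles the remaining range $-1/2<\beta<0$ for the logarithmic Hardy operators.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):}
Primary 47A15, 46E22; Secondary 30H20, 32A36, 47B20, 47B37.

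\noindent\textbf{Keywords.}\quad
Approximate spectral synthesis, invariant subspace, nonradial weight, index, Dirichlet-type space.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

Beurling's theorem describes all shift-invariant subspaces of the Hardy space $H^2$. In most other analytic Hilbert spaces no such description is available. One may ask instead whether every invariant subspace is a limit of elementary ones.

Let $\HH=\HH(K)\ne\{0\}$ be a reproducing kernel Hilbert space of holomorphic functions on a domain $\Omega\subset\C^d$. Subspaces are always closed, and $P_M$ is the orthogonal projection onto $M$. When $\Omega$ is the unit disc $\D$, we write $Sf=zf$, and ``invariant'' means invariant under $S$. The \emph{index} of an invariant subspace is $\ind M=\dim(M\ominus zM)$. For $A\subset\Omega$ put
\[
I_A=\{f\in\HH:f|_A=0\},\qquad
E_A=I_A^\perp=\overline{\operatorname{span}}\{K_\lambda:\lambda\in A\},\qquad
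P_A=P_{I_A}.
\]
On the disc, $E_A$ is spanned by eigenvectors of $S^*$.

Nikol'skii \cite{Nik} asked whether the complement $M^\perp$ of every invariant subspace has the form
\[
\liminf_{j\to\infty}E_j=\{x\in\HH:\dist(x,E_j)\to0\}
\]
with $E_j$ finite dimensional and $S^*$-invariant. If so, $\HH$ has the \emph{weak approximate spectral synthesis} property \cite{Sh00}. In the strong form of the problem one requires convergence of projections. We call $M$ \emph{strongly approximable} if there are finite sets $A_j\subset\Omega$ such that $P_{A_j}\to P_M$ in the strong operator topology. This implies $M^\perp=\liminf_jE_{A_j}$.

The case of $H^2$ goes back to Douglas, Shapiro and Shields \cite{DSS}. Shimorin \cite{Sh00} proved weak synthesis in the Bergman space, together with the strong form for subspaces of index one. His methods reach the standard spaces $A^2_\alpha$ with $-1<\alpha\le1$ \cite{Sh03}. In the classical Dirichlet space, Chen, Fang and Guo \cite[Corollary~7.6]{CFG} recently obtained strong approximation of all nonzero invariant subspaces, answering a question of Luo and Richter \cite{LR}; see also \cite{Yil}.

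The closest earlier work is that of Lin, Lu and Zu \cite{LLZ}, who consider radial kernels
\begin{equation}\label{eq:radial}
k(z,\lambda)=\sum_{n\ge0}\frac{(z\bar\lambda)^n}{w_n},\qquad w_0=1,\quad w_n>0.
\end{equation}
They prove weak synthesis when the shift on $\HH(k)$ is a hyponormal contraction, and for equivalent renormings of such spaces. Our first theorem needs neither radiality nor hyponormality. It does not even require $\HH$ to contain the polynomials.

\begin{theorem}\label{thm:disc}
Let $\HH\subset\Hol(\D)$ be a reproducing kernel Hilbert space on which $S$ is a contraction or, more generally, satisfies $\norm{p(S)}\le C\norm p_\infty$ for all polynomials $p$. Then for every invariant subspace $M$ there are finite sets $A_j\subset\D$ with
\[
M^\perp=\liminf_{j\to\infty}E_{A_j}.
\]
If $M$ is singly generated, then $M$ is strongly approximable.
\end{theorem}

This is a special case of a result valid in any dimension. A \emph{submodule} is a subspace invariant under multiplication by $H^\infty(\Omega)$, and $[f]$ denotes the closure of $H^\infty(\Omega)f$.

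\begin{theorem}\label{thm:domain}
Let $\Omega\subset\C^d$ be a domain, and let $\HH\subset\Hol(\Omega)$ be a reproducing kernel Hilbert space with $H^\infty(\Omega)\HH\subset\HH$.
\begin{enumerate}
\item[(a)] For every $f\in\HH$, the submodule $[f]$ is strongly approximable.
\item[(b)] For every submodule $M$ there are finite sets $A_j\subset\Omega$ with $M^\perp=\liminf_jE_{A_j}$.
\end{enumerate}
\end{theorem}

We next determine all strongly approximable subspaces in a large class of spaces on the disc. We say that $\HH$ has the \emph{division property} if $f/(z-\lambda)\in\HH$ whenever $f\in\HH$, $\lambda\in\D$ and $f(\lambda)=0$.

\begin{theorem}\label{thm:strong}
Let $\HH\subset\Hol(\D)$ have the division property. Suppose that, in some equivalent Hilbert norm, $S$ is a contraction satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $S$ is subnormal;
\item[(ii)] for some $c>0$, $\bigl\|\frac{z-\lambda}{1-\bar\lambda z}f\bigr\|\ge c\norm f$ for all $f\in\HH$ and $\lambda\in\D$.
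\end{enumerate}
Then an invariant subspace $M$ is strongly approximable if and only if $\ind M\le1$.
\end{theorem}

Condition (ii) comes from Aleman, Richter and Sundberg \cite{ARS}. Condition (i) covers Bergman spaces with general weights. Let $\mu$ be a positive Borel measure on $\Omega$, finite on compact sets, such that
\[
A^2(\mu)=\Hol(\Omega)\cap L^2(\mu)
\]
is a reproducing kernel Hilbert space. Every measure with a positive continuous density qualifies.

\begin{corollary}\label{cor:bergman}
The conclusions of Theorem~\ref{thm:domain} hold in $A^2(\mu)$ and in the Hardy spaces of the ball and the polydisc. If $\Omega=\D$, then $A^2(\mu)$ has the weak approximate spectral synthesis property, and its strongly approximable invariant subspaces are exactly those of index at most one. The same holds for every equivalent renorming of a radial space $\HH(k)$ whose shift is a hyponormal contraction.
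\end{corollary}

The paper \cite{LLZ} has since been listed under the title \emph{Weak and Strong Approximate Spectral Synthesis in Radial Weighted Bergman Spaces}. Only the version treating weak synthesis was available to us, so we claim no priority for the radial cases of Theorem~\ref{thm:strong}.

On spaces of Dirichlet type the shift is not power bounded, and a separate argument is needed.

\begin{theorem}\label{thm:dirichlet}
Let $k$ be given by \eqref{eq:radial}, where $(w_n)$ is nondecreasing and
\begin{equation}\label{eq:cesaro}
\sum_{j=0}^n\frac1{w_j}\le C_0\,\frac{n+1}{w_n}\qquad(n\ge0).
\end{equation}
Then every invariant subspace of $\HH(k)$ is strongly approximable.
\end{theorem}

Together these theorems cover all the kernels $k_\alpha(z,\lambda)=(1-z\bar\lambda)^{-(\alpha+2)}$ with $\alpha>-2$. The weak statement below was proved in \cite{LLZ} for $\alpha\ge-1$.

\begin{corollary}\label{cor:standard}
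For every $\alpha>-2$, the space $\HH(k_\alpha)$ has the weak approximate spectral synthesis property. If $-2<\alpha\le-1$, all its invariant subspaces are strongly approximable.
\end{corollary}

Our last application concerns the logarithmic Hardy operators on $L^2[0,1]$,
\[
(H_\beta f)(x)=\frac{(-\log x)^\beta}{x}\int_0^xf(t)(-\log t)^{-\beta}\,dt,\qquad\beta>-\tfrac12 .
\]
Finite-dimensional approximation of their invariant subspaces was studied by Agler and McCarthy \cite{AM} for $\beta=0$. It was obtained by Fu, Guo and Yan \cite{FGY} for $0\le\beta\le1/2$, and in \cite{LLZ} for $\beta\ge0$. The latter paper leaves negative $\beta$ open.

\begin{corollary}\label{cor:hardy}
Let $\beta>-1/2$, and let $\mathcal N\subset L^2[0,1]$ be an $H_\beta$-invariant subspace. There are finite sets $\Sigma_j\subset\{\operatorname{Re}s>-1/2\}$ such that
\[
\mathcal N=\liminf_{j\to\infty}\operatorname{span}\{x^s(-\log x)^\beta:s\in\Sigma_j\}.
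\]
For $-1/2<\beta\le0$, they can be chosen so that the projections onto these spans converge strongly to $P_{\mathcal N}$.
\end{corollary}

In \cite{LLZ} the approximating sets are zeros of explicit perturbations of polynomials, and the estimates depend on orthogonality of the monomials. We select the points by a maximality argument instead. Given $x\perp[f]$, we add a point to $A$ whenever this decreases $\norm{P_Ax}^2$ much more than $\norm{P_Af}^2$. When no such point remains, $P_Ax$ is a bounded holomorphic multiple of $P_Af$. At a suitably chosen scale, orthogonality then forces $P_Ax$ to be small.

For Theorem~\ref{thm:strong}, we approximate subspaces of index one by singly generated ones, using an analogue of Frostman's theorem (compare \cite{Rudin}). For Theorem~\ref{thm:dirichlet}, we choose the zeros at random, in the manner of Maurey's empirical method \cite{Pisier}. Both arguments use the classical resolvent transform, in forms close to those of \cite{HS,ARS}.

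Section~\ref{sec:prelim} collects elementary facts. The theorems are proved in Sections~\ref{sec:weak}--\ref{sec:dirichlet}, and the corollaries in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

We write $m$ for normalized arc length on $\T=\partial\D$ and $dA$ for area measure. The space $\HH$ is separable, since the kernels at a countable dense set of points are complete. If $A$ runs through a family of sets directed by inclusion, with union $B$, then the projections $P_A$ decrease and
\begin{equation}\label{eq:net}
P_A\to P_B\quad\text{strongly}.
\end{equation}

\begin{lemma}\label{lem:criterion}
A subspace $M$ is strongly approximable if and only if, for all $f_1,\dots,f_N\in M$, all $x_1,\dots,x_N\in M^\perp$ and all $\varepsilon>0$, some set $B\subset\Omega$ satisfies
\[
\dist(f_i,I_B)<\varepsilon,\qquad\norm{P_Bx_i}<\varepsilon\qquad(1\le i\le N).
\]
It suffices to take the $f_i$ from a dense subset of $M$. Strong approximability is unchanged by passing to an equivalent Hilbert norm.
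\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, \eqref{eq:net} allows us to take $B$ finite. Apply the condition with $\varepsilon=1/j$ to the first $j$ terms of dense sequences in $M$ and $M^\perp$. The resulting projections tend to the identity on $M$ and to zero on $M^\perp$.

Finally, $\norm{P_Bx}$ is the norm of $\ip{\cdot}{x}$ restricted to $I_B$, and $M^\perp$ represents the bounded functionals vanishing on $M$. The condition is therefore stable under equivalent renorming.
\end{proof}

In particular, $\{0\}$ is strongly approximable: take $B=\Omega$.

For the rest of this section let $\Omega=\D$, let $S$ be bounded, and assume the division property. For $f,g\in\HH$ and $\lambda\in\D$ define
\[
D_{f,g}(\lambda)=\frac{f(\lambda)g-g(\lambda)f}{z-\lambda}\in\HH .
\]
The next lemma is standard; for (b) see Richter \cite{Richter}.

\begin{lemma}\label{lem:division}
\begin{enumerate}
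\item[(a)] If all zeros of a polynomial $q$ lie in $\D$, then $q\HH$ is closed, and $P_{q\HH}$ is a norm limit of projections $P_A$ with $A$ finite.
\item[(b)] The map $D_{f,g}:\D\to\HH$ is holomorphic. An invariant subspace $M$ has index at most one if and only if $D_{f,g}(\lambda)\in M$ for all $f,g\in M$ and $\lambda\in\D$.
\item[(c)] If $M_j$ are invariant subspaces of finite codimension and $P_{M_j}\to P_M$ strongly, then $\ind M\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $S-\lambda$ is injective and has the closed range $I_{\{\lambda\}}$. Hence it is bounded below, locally uniformly in $\lambda\in\D$.

(a) The operator $X=q(S)$ is bounded below, and $P_{q\HH}=X(X^*X)^{-1}X^*$ depends continuously on the zeros of $q$. A small perturbation makes these zeros simple. Then $q\HH=I_A$, where $A$ is the zero set.

(b) The map $D_{f,g}$ is locally bounded, and its inner product with each kernel is holomorphic. It is therefore holomorphic. Let $M\ne\{0\}$. By continuity of the semi-Fredholm index, $\dim M/(z-\lambda)M=\ind M$ for all $\lambda\in\D$. If $\lambda$ is not a common zero of $M$, then
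\[
M\cap I_{\{\lambda\}}=\{f(\lambda)g-g(\lambda)f:f,g\in M\}
\]
has codimension one in $M$ and contains $(z-\lambda)M$. Thus $\ind M=1$ exactly when all the vectors $D_{f,g}(\lambda)$ lie in $M$. The remaining $\lambda$ are covered by continuity.

(c) The operator $S$ has Fredholm index $-1$, and so does its restriction to an invariant subspace of finite codimension. Thus $\ind M_j=1$. For $f,g\in M$ put $f_j=P_{M_j}f$ and $g_j=P_{M_j}g$. The vectors $D_{f_j,g_j}(\lambda)\in M_j$ converge to $D_{f,g}(\lambda)$, which consequently lies in $M$. Now apply (b).
\end{proof}

When $S$ has spectral radius at most one, we shall also use the identity
\begin{equation}\label{eq:identity}
(1-|\lambda|^2)(I-\bar\lambda S)^{-1}=I+\bar\lambda(I-\bar\lambda S)^{-1}(S-\lambda),\qquad\lambda\in\D .
\end{equation}

\section{Proofs of Theorems~\ref{thm:disc} and~\ref{thm:domain}}\label{sec:weak}

\subsection{Pointwise Domination}

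The following lemma uses only the reproducing property.

\begin{lemma}\label{lem:maximal}
Let $f,x_1,\dots,x_N\in\HH$, $A\subset\Omega$ and $R>0$. There is a set $B$ with $A\subset B\subset\Omega$ such that
\begin{align}
R^2\norm{(P_A-P_B)f}^2&\le\sum_i\norm{(P_A-P_B)x_i}^2,\label{eq:cost}\\
\sum_i|(P_Bx_i)(\lambda)|^2&\le R^2|(P_Bf)(\lambda)|^2\qquad(\lambda\in\Omega).\label{eq:domination}
\end{align}
\end{lemma}

\begin{proof}
The family of sets $B\supset A$ satisfying \eqref{eq:cost} contains $A$. By \eqref{eq:net}, it contains the union of each of its nonempty chains. Let $B$ be a maximal member.

Suppose that \eqref{eq:domination} fails at $\lambda$. Then $P_BK_\lambda\ne0$, so $\lambda\notin B$. Put $B'=B\cup\{\lambda\}$. The operator $P_B-P_{B'}$ is the projection onto the line through $P_BK_\lambda$, and it is orthogonal to $P_A-P_B$. Hence, for every $h\in\HH$,
\[
\norm{(P_A-P_{B'})h}^2=\norm{(P_A-P_B)h}^2+\frac{|(P_Bh)(\lambda)|^2}{\norm{P_BK_\lambda}^2}.
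\]
Taking $h=f,x_1,\dots,x_N$ shows that $B'$ satisfies \eqref{eq:cost}. This contradicts maximality.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:domain}. The closed graph theorem and the uniform boundedness principle give a constant $\kappa$ with
\begin{equation}\label{eq:kappa}
\norm{\varphi h}\le\kappa\norm\varphi_\infty\norm h\qquad(\varphi\in H^\infty(\Omega),\ h\in\HH).
\end{equation}

\begin{proposition}\label{prop:cyclic}
Let $f\in\HH$, $x_1,\dots,x_N\in[f]^\perp$ and $\varepsilon>0$. There is a finite set $A\subset\Omega$ such that
\[
\norm{f-P_Af}<\varepsilon,\qquad\norm{P_Ax_i}<\varepsilon\quad(1\le i\le N).
\]
\end{proposition}

\begin{proof}
Put $X=\sum_i\norm{x_i}$, fix $n\ge1$, and let $R_j=2^{n-j}$ for $1\le j\le n$. Starting from $B_0=\varnothing$, let $B_j$ be given by Lemma~\ref{lem:maximal} with $A=B_{j-1}$ and $R=R_j$. Write $P_j=P_{B_j}$, so that $P_0=I$, and set
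\[
a_j=\sum_i\norm{(P_{j-1}-P_j)x_i}^2 .
\]
The projections $P_{j-1}-P_j$ are mutually orthogonal. Therefore $\sum_ja_j\le X^2$, and \eqref{eq:cost} gives
\[
R_j^2\norm{f-P_jf}^2=R_j^2\sum_{l=1}^j\norm{(P_{l-1}-P_l)f}^2\le\sum_{l=1}^j4^{l-j}a_l .
\]
The sum of the right-hand sides over $1\le j\le n$ is at most $\frac43X^2$. We may thus fix $j$ with
\begin{equation}\label{eq:goodscale}
\norm{f-P_jf}\le R_j\norm{f-P_jf}\le\frac{2X}{\sqrt n}.
\end{equation}

By \eqref{eq:domination}, $|P_jx_i|\le R_j|P_jf|$ on $\Omega$. Consequently
\[
P_jx_i=\varphi_iP_jf,\qquad\varphi_i\in H^\infty(\Omega),\quad\norm{\varphi_i}_\infty\le R_j .
\]
Indeed, this is Riemann's extension theorem if $P_jf\ne0$, and we take $\varphi_i=0$ otherwise. Since $x_i\perp\varphi_if$, it follows from \eqref{eq:kappa} and \eqref{eq:goodscale} that
\[
\norm{P_jx_i}^2=\ip{\varphi_iP_jf}{x_i}=\ip{\varphi_i(P_jf-f)}{x_i}
\le\kappa R_j\norm{f-P_jf}\,X\le\frac{2\kappa X^2}{\sqrt n}.
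\]
For large $n$ the set $B_j$ satisfies the required strict inequalities. By \eqref{eq:net}, so does some finite subset of $B_j$.
\end{proof}

\subsection{Passing to Arbitrary Submodules}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Each $I_A$ is a submodule, so
\[
\dist(\varphi f,I_A)\le\kappa\norm\varphi_\infty\norm{f-P_Af}\qquad(\varphi\in H^\infty(\Omega)).
\]
Part (a) now follows from Proposition~\ref{prop:cyclic} and Lemma~\ref{lem:criterion}.

For (b) we use a diagonal selection, as in \cite[Lemma~1]{Sh00}. Let $(x_i)$ be dense in $M^\perp$. Let $(f_j)$ be a dense sequence in $M$ in which every term occurs infinitely often. Since $M^\perp\subset[f_j]^\perp$, Proposition~\ref{prop:cyclic} gives finite sets $A_j$ with
\[
\norm{f_j-P_{A_j}f_j}<1/j,\qquad\norm{P_{A_j}x_i}<1/j\quad(i\le j).
\]
As $\dist(x,E_{A_j})=\norm{P_{A_j}x}$, we obtain $M^\perp\subset\liminf_jE_{A_j}$.

Conversely, suppose that $P_{A_j}x\to0$. Fix $l$, and let $j\to\infty$ through the indices with $f_j=f_l$. Then
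\[
|\ip{f_l}{x}|\le\norm{f_l-P_{A_j}f_l}\norm x+\norm{f_l}\norm{P_{A_j}x}\longrightarrow0 .
\]
Hence $x\in M^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Contractions are polynomially bounded by von Neumann's inequality. Let $p_n$ be the Fej\'er means of $\varphi\in H^\infty(\D)$, and let $f\in\HH$. The sequence $(p_nf)$ is bounded in $\HH$ and converges pointwise to $\varphi f$. Thus $\varphi f\in\HH$ and $p_nf\to\varphi f$ weakly. It follows that every invariant subspace is a submodule, and that $[f]$ is the invariant subspace generated by $f$. Apply Theorem~\ref{thm:domain}.
\end{proof}

\begin{remark}\rm
Boundedness of $S$ alone is not enough. Let $\HH$ be the Bergman space of the annulus $\{1<|z-3|<5\}$, regarded by restriction as a space on $\D$. Finite-dimensional $S^*$-invariant subspaces are invariant under $(S^*-3)^{-1}$, and so are their lower limits. But the closure $M$ of the polynomials contains $1$ and not $(z-3)^{-1}$. Hence $M^\perp$ is not such a lower limit.
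\end{remark}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

By Lemma~\ref{lem:criterion}, we may assume throughout this section that $S$ is a contraction satisfying (i) or (ii).

\subsection{An Estimate on Annuli}

For $n\ge2$ and a function $F\ge0$, let $\mathcal A_n(F)$ be the area average of $F$ over
\[
\Delta_n=\{1-2\delta<|\lambda|<1-\delta\},\qquad\delta=2^{-n}.
\]

\begin{lemma}\label{lem:annuli}
Let $f,g,y\in\HH$ with $g\ne0$. Off the common zeros of $f$ and $g$, put
\[
W_y(\lambda)=\frac{(1-|\lambda|^2)\,\bigl|\ip{(I-\bar\lambda S)^{-1}D_{f,g}(\lambda)}{y}\bigr|}{|f(\lambda)|+|g(\lambda)|}.
\]
Then $\mathcal A_n(W_y)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For a kernel $y=K_a$ we have
\[
W_y(\lambda)\le\frac{(1-|\lambda|^2)(|f(a)|+|g(a)|)}{|a-\lambda|\,|1-\bar\lambda a|}\longrightarrow0\qquad(|\lambda|\to1).
\]
The map $y\mapsto W_y(\lambda)$ is a seminorm and the kernels are complete. It therefore suffices to prove that
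\begin{equation}\label{eq:uniform}
\mathcal A_n(W_y)\le C(\norm f+\norm g)\norm y\qquad(n\ge2,\ y\in\HH).
\end{equation}

Assume (i), and let $\mathsf E$ be the spectral measure of the minimal normal extension of $S$. It is carried by $\overline\D$ and has at most countably many atoms. The measures $\sigma_h=\ip{\mathsf E(\cdot)h}{y}$ have total variation at most $\norm h\norm y$, and
\[
(z-\lambda)\,d\sigma_{D_{f,g}(\lambda)}=f(\lambda)\,d\sigma_g-g(\lambda)\,d\sigma_f .
\]
Whenever $\mathsf E(\{\lambda\})=0$, this gives
\[
W_y(\lambda)\le\int_{\overline\D}\frac{1-|\lambda|^2}{|z-\lambda|\,|1-\bar\lambda z|}\,d(|\sigma_f|+|\sigma_g|)(z).
\]
The area of $\Delta_n$ is at least $\pi\delta$. For $\lambda\in\Delta_n$ and $|z|\le1$ we have $1-|\lambda|^2\le4\delta$ and $|1-\bar\lambda z|\ge\max\{\delta,|z-\lambda|\}$. Moreover, a disc of radius $2^{l+1}\delta$ meets $\Delta_n$ in a set of area at most $C2^l\delta^2$. Splitting according to the size of $|z-\lambda|$, we find
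\[
\int_{\Delta_n}\frac{dA(\lambda)}{|z-\lambda|\,|1-\bar\lambda z|}\le2\pi+\sum_{l\ge0}\frac{C2^l\delta^2}{4^l\delta^2}=2\pi+2C .
\]
Tonelli's theorem yields \eqref{eq:uniform}.

Assume (ii). Applying it to $D_{f,g}(\lambda)$ gives
\[
W_y(\lambda)\le\frac{1-|\lambda|^2}{c}\Bigl(\norm{(I-\bar\lambda S)^{-1}f}+\norm{(I-\bar\lambda S)^{-1}g}\Bigr)\norm{(I-\lambda S^*)^{-1}y}.
\]
For any contraction $T$, Parseval's identity shows that
\[
\int_\T\norm{(I-r\zeta T)^{-1}h}^2\,dm(\zeta)\le\frac{\norm h^2}{1-r^2}.
\]
The Cauchy--Schwarz inequality on each circle now gives \eqref{eq:uniform}.
\end{proof}

\subsection{A Frostman-Type Theorem}

Let $M$ be an invariant subspace of index one. For $0\ne\phi\in M$ put
\[
\mathcal R(\phi)=\{h\in M:h/\phi\text{ is a rational function}\}.
\]
This is a module over $\C[z]$. Any finitely many of its elements lie in $[\psi]$ for a single $\psi\in M$. Indeed, write $h_i=(p_i/q)\phi$ with polynomials $p_i$ and $q$, and let $p$ be the greatest common divisor of the $p_i$. By B\'ezout's identity, $\psi=(p/q)\phi$ belongs to $M$, and each $h_i$ is a polynomial multiple of $\psi$.

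Let $\mathcal G$ be the linear space of all $g\in M$ such that $\sum_{n\ge0}|\ip{z^ng}{y}|^2<\infty$ for every $y\in\HH$. It is dense in $M$ (compare \cite[Proposition~3.2]{LLZ}). To see this, let $T=S|_M$. The eigenvectors $P_MK_\lambda$ of the contraction $T^*$ are complete in $M$, so $T^{*n}\to0$ strongly. By telescoping,
\[
\sum_{n\ge0}\norm{(I-TT^*)^{1/2}T^{*n}y}^2=\norm y^2\qquad(y\in M).
\]
This identity shows both that the vectors $T^l(I-TT^*)^{1/2}v$, for $l\ge0$ and $v\in M$, belong to $\mathcal G$ and that they are complete in $M$.

\begin{proposition}\label{prop:frostman}
Let $f\in M$ and $0\ne g\in\mathcal G$. For almost every $t\in\D$, both $f$ and $g$ belong to the closure of $\mathcal R(f+tg)$.
\end{proposition}

\begin{proof}
If $|a|+|b|=1$, then $\int_\D|a+tb|^{-1}dA(t)\le8\pi$, as one sees by treating $|b|\ge1/4$ and $|b|<1/4$ separately. Hence the functions
\[
J_t=\frac{|f|+|g|}{|f+tg|}
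\]
satisfy $\int_\D\mathcal A_n(J_t)\,dA(t)\le8\pi$ for all $n$. By Fatou's lemma, for almost every $t$ we have $\phi:=f+tg\ne0$ and
\begin{equation}\label{eq:goodt}
\liminf_{n\to\infty}\mathcal A_n(J_t)<\infty .
\end{equation}
Fix such a $t$, and let $y\perp\mathcal R(\phi)$. Since $f=\phi-tg$, it is enough to prove that $\ip gy=0$.

Write $D=D_{f,g}=D_{\phi,g}$. By Lemma~\ref{lem:division}(b), $D$ takes its values in $M$. We claim that
\[
U(\lambda)=\frac{\ip{D(\lambda)}{y}}{\phi(\lambda)}
\]
is holomorphic in $\D$. Let $a$ be a zero of $\phi$ of order $\nu$. Let $D_l\in M$ and $g_l\in\C$ be the Taylor coefficients of $D$ and $g$ at $a$, and put $D_{-1}=0$. Comparing coefficients in $(z-\lambda)D(\lambda)=\phi(\lambda)g-g(\lambda)\phi$ gives
\[
(z-a)D_l=D_{l-1}-g_l\phi\qquad(0\le l<\nu).
\]
By induction $D_l\in\mathcal R(\phi)$ for $l<\nu$. Thus $\ip{D(\lambda)}{y}$ vanishes at $a$ to order at least $\nu$, which proves the claim.

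Next put
\[
V(\lambda)=\sum_{n\ge0}\ip{y}{z^ng}\lambda^{n+1}.
\]
Then $V(0)=0$, and $V\in H^2$ because $g\in\mathcal G$. Since $(I-\bar\lambda S)^{-1}\phi\in\mathcal R(\phi)$, identity \eqref{eq:identity} gives
\[
(1-|\lambda|^2)\ip{(I-\bar\lambda S)^{-1}D(\lambda)}{y}=\phi(\lambda)\bigl(U(\lambda)+\overline{V(\lambda)}\bigr).
\]
Therefore $|U+\overline V|=W_yJ_t$ off the zeros of $\phi$, and
\[
\mathcal A_n\bigl(|U+\overline V|^{1/2}\bigr)\le\mathcal A_n(W_y)^{1/2}\mathcal A_n(J_t)^{1/2}.
\]
By Lemma~\ref{lem:annuli} and \eqref{eq:goodt}, the right side tends to zero along a subsequence. Hence there are radii $r_l\to1$ with
\[
\int_\T\bigl|U(r_l\zeta)+\overline{V(r_l\zeta)}\bigr|^{1/2}\,dm(\zeta)\longrightarrow0 .
\]
Since $V\in H^2$ and the integral means of $|U|^{1/2}$ increase with the radius, $U\in H^{1/2}$. By Fatou's lemma, $U=-\overline V$ almost everywhere on $\T$. An $H^{1/2}$ function with boundary values in $L^2$ belongs to $H^2$, by Smirnov's theorem \cite[Theorem~2.11]{Duren}. Thus $V$ and $\overline V$ are both boundary functions of $H^2$ functions. As $V(0)=0$, we get $V=0$, and in particular $\ip gy=0$.
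\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Necessity is Lemma~\ref{lem:division}(c), and the case $M=\{0\}$ was noted in Section~\ref{sec:prelim}. Let $\ind M=1$. We claim that for all nonzero $g_1,\dots,g_N\in\mathcal G$ and $\varepsilon>0$ there is $\psi\in M$ with
\begin{equation}\label{eq:almostcyclic}
\dist(g_i,[\psi])<\varepsilon\qquad(1\le i\le N).
\end{equation}
For $N=1$ take $\psi=g_1$. Suppose that $f\in M$ satisfies $\dist(g_i,[f])<\varepsilon$ for $i<N$. By Proposition~\ref{prop:frostman}, some invariant subspace $\overline{\mathcal R(\phi)}$ contains $[f]$ and $g_N$. So there are $h_1,\dots,h_N\in\mathcal R(\phi)$ with $\norm{g_i-h_i}<\varepsilon$. These lie in a single $[\psi]\subset M$, and the claim follows by induction.

Now let $x_1,\dots,x_N\in M^\perp\subset[\psi]^\perp$. By Theorem~\ref{thm:disc}, there are finite sets $A_j$ with $P_{A_j}\to P_{[\psi]}$ strongly. In view of \eqref{eq:almostcyclic}, for large $j$ we have $\dist(g_i,I_{A_j})<\varepsilon$ and $\norm{P_{A_j}x_i}<\varepsilon$ for all $i$. Since $\mathcal G$ is dense in $M$, Lemma~\ref{lem:criterion} applies.
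\end{proof}

\section{Proof of Theorem~\ref{thm:dirichlet}}\label{sec:dirichlet}

Here $\HH=\HH(k)$, with $\norm{\sum a_nz^n}^2=\sum w_n|a_n|^2$. If $(w_n)$ is bounded, then $\HH$ is $H^2$ with an equivalent norm, and the result follows from Beurling's theorem and Theorem~\ref{thm:disc}. We therefore assume that $w_n\to\infty$, so that the inclusion $\HH\subset H^2$ is compact. In this section $C$ denotes constants depending only on $C_0$.

Monotonicity and \eqref{eq:cesaro} give
\begin{equation}\label{eq:doubling}
w_n\le C_0(n+1),\qquad w_{2n}\le2C_0w_n .
\end{equation}
Splitting the series \eqref{eq:radial} at $n=L$ gives
\begin{equation}\label{eq:kernelbound}
\norm{k_a}^2\le\frac{CL}{w_L}\qquad(|a|=1-1/L,\ L\ge2).
\end{equation}

\subsection{A Boundary Estimate}

The backward shift $Bf=(f-f(0))/z$ is a contraction on $\HH$, and $B^n\to0$ strongly. Hence
\[
Q_\lambda f:=\frac{f-f(\lambda)}{z-\lambda}=\sum_{n\ge0}\lambda^nB^{n+1}f\in\HH ,
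\]
and $\HH$ has the division property.

By \eqref{eq:doubling}, $S$ is bounded. The operator $S^nS^{*n}$ is diagonal, and its $l$th entry is $w_l/w_{l-n}$ for $n\le l$ and zero for $n>l$. For fixed $l$, the numbers $w_l/w_{l-n}$, $0\le n\le l$, are nondecreasing and have mean at most $C_0$. Thus every initial segment of them has mean at most $C_0$, and
\[
\sum_{n=0}^N\norm{S^{*n}x}^2\le C_0(N+1)\norm x^2 .
\]
In particular, $S$ has spectral radius at most one. Summation by parts gives
\begin{equation}\label{eq:abel}
(1-\rho^2)\sum_{n\ge0}\rho^{2n}\norm{S^{*n}x}^2\le C_0\norm x^2\qquad(0<\rho<1).
\end{equation}

\begin{lemma}\label{lem:boundary}
Let $M\ne\{0\}$ be invariant, let $x\in M^\perp$, and put
\[
b_x(\lambda)=\sum_{n\ge0}\ip{z^n}{x}\bar\lambda^{n+1},\qquad
c_x(\lambda)=\frac{\ip{Q_\lambda f}{x}}{f(\lambda)}\quad(0\ne f\in M).
\]
The meromorphic function $c_x$ does not depend on $f$. For every $f\in M$,
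\[
\lim_{\rho\to1}\int_\T\bigl|f\,(b_x-c_x)\bigr|(\rho\zeta)\,dm(\zeta)=0 .
\]
\end{lemma}

\begin{proof}
Let $Y_f(\lambda)=\ip{Q_\lambda f}{x}-f(\lambda)b_x(\lambda)$. Since $(I-\bar\lambda S)^{-1}f\in M$, identity \eqref{eq:identity} gives
\[
Y_f(\lambda)=(1-|\lambda|^2)\ip{Q_\lambda f}{(I-\lambda S^*)^{-1}x}.
\]
By the Cauchy--Schwarz inequality, Parseval's identity and \eqref{eq:abel},
\[
\Bigl(\int_\T|Y_f(\rho\zeta)|\,dm\Bigr)^2\le C_0\norm x^2(1-\rho^2)\sum_{n\ge0}\rho^{2n}\norm{B^{n+1}f}^2\longrightarrow0 .
\]
For $f,g\in M$, the function
\[
g(\lambda)Y_f(\lambda)-f(\lambda)Y_g(\lambda)=g(\lambda)\ip{Q_\lambda f}{x}-f(\lambda)\ip{Q_\lambda g}{x}
\]
is holomorphic. Since $f,g\in H^2$, its $L^{1/2}$ means tend to zero as $\rho\to1$, so it vanishes identically. Thus $c_x$ is independent of $f$, and $f(b_x-c_x)=-Y_f$.
\end{proof}

\subsection{Random Zero Sets}

\begin{proposition}\label{prop:random}
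Let $p$ be a polynomial with all its zeros in $\D$. Let $g_1,\dots,g_N\in p\HH$ be continuous on $\overline\D$, and let $\sigma_1,\dots,\sigma_N\in C(\T)$. Put $G=\sum_i|g_i|$ and $\Sigma=\sum_i|\sigma_i|$, and suppose that
\[
\int_\T G\,\Sigma\,dm<\varepsilon^2 .
\]
Then there is a polynomial multiple $q$ of $p$, with all its zeros in $\D$, such that for all $i$
\[
\dist(g_i,q\HH)\le C\varepsilon,\qquad
\Bigl|\int_\T h\sigma_i\,dm\Bigr|\le C\varepsilon\norm h\quad(h\in q\HH).
\]
\end{proposition}

\begin{proof}
For small $\eta>0$, the positive continuous function $\nu=(\Sigma+\eta)/(G+\eta)$ on $\T$ satisfies
\begin{equation}\label{eq:nu}
\int_\T G^2\nu\,dm<\varepsilon^2,\qquad\int_\T\frac{\Sigma^2}{\nu}\,dm<\varepsilon^2 .
\end{equation}
Let $L$ be a large integer, put $r=1-1/L$, and let $\omega$ range over the $L$th roots of unity. Note that $1/4\le r^L\le1/e$.

Consider the functionals
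\[
\ell_{i,L}(h)=\frac1L\sum_\omega h(r\omega)\sigma_i(\omega).
\]
Grouping Taylor coefficients modulo $L$ shows that
\[
\frac1L\sum_\omega|h(r\omega)|^2\le\frac{\norm h_{H^2}^2}{1-r^{2L}}.
\]
So the $\ell_{i,L}$ are uniformly bounded on $H^2$. On polynomials they converge to $\int h\sigma_i\,dm$, hence they converge uniformly on compact subsets of $H^2$. Therefore, for large $L$,
\begin{equation}\label{eq:quadrature}
\Bigl|\ell_{i,L}(h)-\int_\T h\sigma_i\,dm\Bigr|\le\varepsilon\norm h\qquad(h\in\HH).
\end{equation}

For large $L$, the numbers $\pi_\omega=\nu(\omega)/w_L$ lie in $(0,1)$. Let $\xi_\omega$ be independent random variables with values in $\{0,1\}$ and means $\pi_\omega$. Define
\begin{gather*}
A=\{r\omega:\xi_\omega=1\},\qquad
y_i=\frac1L\sum_\omega\Bigl(1-\frac{\xi_\omega}{\pi_\omega}\Bigr)\overline{\sigma_i(\omega)}\,k_{r\omega},\\
v_i(z)=\frac1L\sum_\omega\xi_\omega g_i(r\omega)\sum_{n=L}^{2L-1}\Bigl(\frac z{r\omega}\Bigr)^n .
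\end{gather*}
Then $\ell_{i,L}(h)=\ip h{y_i}$ for $h\in I_A$, and $v_i=g_i$ on $A$.

The summands of $y_i$ are independent and have mean zero. By \eqref{eq:kernelbound},
\[
\mathbb E\sum_i\norm{y_i}^2\le\frac1{L^2}\sum_\omega\frac{\Sigma(\omega)^2\norm{k_{r\omega}}^2}{\pi_\omega}\le\frac CL\sum_\omega\frac{\Sigma(\omega)^2}{\nu(\omega)} .
\]
By the discrete Parseval identity and \eqref{eq:doubling},
\[
\mathbb E\sum_i\norm{v_i}^2\le\frac{w_{2L}}{r^{4L}L}\sum_\omega\pi_\omega G(r\omega)^2\le\frac CL\sum_\omega\nu(\omega)G(r\omega)^2 .
\]
The averages on the right converge to the integrals in \eqref{eq:nu}. For each large $L$ we may thus fix an outcome with
\begin{equation}\label{eq:outcome}
\sum_i\bigl(\norm{y_i}^2+\norm{v_i}^2\bigr)\le C\varepsilon^2 .
\end{equation}
Put $q=p\prod_{a\in A}(z-a)$. For large $L$ the set $A$ contains no zero of $p$, so $q\HH=p\HH\cap I_A$. The second assertion follows from \eqref{eq:quadrature} and \eqref{eq:outcome}.

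It remains to restore the zeros of $p$ in $g_i-v_i$. Let $s_i$ be the polynomial of degree less than $\deg p$ that interpolates $v_i/(1-(z/r)^L)$ at the zeros of $p$, with multiplicities. Then
\[
g_i-v_i+\bigl(1-(z/r)^L\bigr)s_i\in q\HH .
\]
Fix $\theta<1$ such that all zeros of $p$ lie in $|z|<\theta$. On $|z|\le\theta$ we have $|v_i|\le L(\theta/r)^L\norm{g_i}_\infty$. By Cauchy's estimates, the coefficients of $s_i$ decay exponentially in $L$. By \eqref{eq:doubling}, the norm of $(1-(z/r)^L)s_i$ tends to zero. Together with \eqref{eq:outcome}, this proves the first assertion for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
Let $M\ne\{0\}$ be invariant. Take nonzero $f_1,\dots,f_N\in M$, vectors $x_1,\dots,x_N\in M^\perp$, and $\varepsilon>0$. For $0<\rho<1$ write $h_\rho(z)=h(\rho z)$, and set
\[
g_i=(f_i)_\rho,\qquad\sigma_i(\zeta)=\rho^{-1}\zeta\,(b_{x_i}-c_{x_i})(\rho\zeta).
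\]
By Lemma~\ref{lem:boundary}, we can choose $\rho$ so that $g_1$ has no zeros on $\T$ and
\[
\norm{f_i-g_i}<\varepsilon,\qquad\norm{x_i-(x_i)_\rho}<\varepsilon,\qquad\sum_{i,l}\int_\T|g_i\sigma_l|\,dm<\varepsilon^2 .
\]
The functions $\sigma_i$ are then continuous.

Let $p$ be the monic polynomial whose zeros are the common zeros of the $g_i$ in $\D$, each taken with the least of its multiplicities. Then $g_i\in p\HH$. Since $c_{x_i}$ may be computed from any of $f_1,\dots,f_N$, the function $p(z)c_{x_i}(\rho z)$ is holomorphic near $\overline\D$. For $h\in p\HH$ it follows that $h(z)c_{x_i}(\rho z)\in H^2$, and hence
\[
\int_\T h\sigma_i\,dm=\rho^{-1}\int_\T h(\zeta)\,\zeta\,b_{x_i}(\rho\zeta)\,dm(\zeta)=\ip{h_\rho}{x_i}=\ip{h}{(x_i)_\rho}.
\]
Proposition~\ref{prop:random} now provides $q$ with
\[
\dist(f_i,q\HH)\le(C+1)\varepsilon,\qquad\norm{P_{q\HH}x_i}\le(C+1)\varepsilon .
\]
Since $\varepsilon$ is arbitrary, Lemmas~\ref{lem:division}(a) and~\ref{lem:criterion} show that $M$ is strongly approximable.
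\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Weighted Bergman Spaces}

To bring the spaces of \cite{LLZ} under Theorem~\ref{thm:strong}, we compare logarithmically convex sequences with moment sequences. The selection of tangents below is of a classical kind \cite{EK,AD}, and we include it for completeness.

\begin{lemma}\label{lem:moments}
Let $k$ be a radial kernel on $\D$ for which $S$ is a hyponormal contraction. Then $\HH(k)$ coincides, with equivalent norms, with $H^2$ or with $A^2(\mu)$ for a finite radial measure $\mu$ on $\D$.
\end{lemma}

\begin{proof}
The hypothesis means that $t_n=w_{n+1}/w_n$ is nondecreasing with limit one \cite[Section~2]{LLZ}. If $\inf w_n>0$, we obtain $H^2$. Assume that $w_n\to0$, so that every $t_j<1$, and put
\[
\tau_j(n)=w_jt_j^{\,n-j}.
\]
As a function of $n$, the ratio $\tau_j(n)/w_n$ is nondecreasing up to $n=j$, where it equals one, and then decreases to zero. For $i\le j$, the ratio $\tau_j/\tau_i$ is nondecreasing. Hence $\tau_j\le\tau_i$ on $[0,i]$ and $\tau_i\le\tau_j$ on $[j,\infty)$. Also $\tau_j(n)\le w_lt_j^{\,n-l}$ for every $l$, so $\tau_j(n)\to0$ as $j\to\infty$.

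Let $n_0=0$. Given $n_i$, let $j_i\ge n_i$ be the largest $j$ with $\tau_j(n_i)\ge w_{n_i}/2$. Let $n_{i+1}$ be the least $n>j_i$ with $\tau_{j_i}(n)<w_n/2$. The monotonicity properties above give
\begin{align*}
&\tau_{j_i}(n)\ge w_n/2&&(n_i\le n<n_{i+1}),\\
&\tau_{j_i}(n)\le\tau_{n_i}(n),\quad\tau_{n_{i+1}}(n)\le\tfrac12\tau_{n_i}(n)&&(n\le n_i),\\
&\tau_{n_i}(n)\le\tau_{j_i}(n)\le\tfrac12\tau_{n_{i+1}}(n)&&(n\ge n_{i+1}).
\end{align*}
If $n_l\le n<n_{l+1}$, iteration yields $\tau_{j_i}(n)\le2^{i-l}w_n$ for $i\le l$, and $\tau_{j_i}(n)\le2^{l+1-i}w_n$ for $i>l$. Thus
\[
\tfrac12w_n\le\sum_i\tau_{j_i}(0)\,t_{j_i}^{\,n}\le4w_n\qquad(n\ge0).
\]
Define $\mu$ by spreading the mass $\tau_{j_i}(0)$ uniformly over the circle $|z|^2=t_{j_i}$, for each $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bergman}]
Bounded holomorphic functions multiply $A^2(\mu)$ and the Hardy spaces, so Theorem~\ref{thm:domain} applies.

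Let $\Omega=\D$. The shift on $A^2(\mu)$ extends to a normal contraction on $L^2(\mu)$. If $f\in A^2(\mu)$ and $f(\lambda)=0$, then $f/(z-\lambda)$ is bounded near $\lambda$ and is dominated by a multiple of $|f|$ elsewhere. Hence the division property holds, and Theorems~\ref{thm:disc} and~\ref{thm:strong} apply. They apply equally to $H^2$. Their hypotheses are stable under equivalent renorming, so Lemma~\ref{lem:moments} gives the last assertion.
\end{proof}

Conditions (i) and (ii) of Theorem~\ref{thm:strong} were used only to prove \eqref{eq:uniform}. We have not settled the following.

\medskip
\noindent\textbf{Question.}
Suppose that $\HH\subset\Hol(\D)$ has the division property, that the polynomials are dense in $\HH$, and that $S$ is a contraction. Is every invariant subspace of index one strongly approximable?

\subsection{Standard Kernels and Logarithmic Hardy Operators}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
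Put $\gamma=\alpha+2>0$. For $k_\alpha$ we have $w_{n+1}/w_n=(n+1)/(n+\gamma)$. If $\gamma\ge1$, the shift is a contraction, and Theorem~\ref{thm:disc} applies. If $\gamma\le1$, then $(w_n)$ is nondecreasing, and induction on $n$ gives
\[
\sum_{j=0}^n\frac1{w_j}=\frac{n+\gamma}{\gamma\,w_n}.
\]
So \eqref{eq:cesaro} holds with $C_0=1/\gamma$, and Theorem~\ref{thm:dirichlet} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardy}]
Put $\alpha=2\beta-1>-2$. We use the model of Fu, Guo and Yan \cite[Theorem~3.1]{FGY}, as stated in \cite[Section~4.3]{LLZ}. It gives a unitary operator $\Lambda_\beta:L^2[0,1]\to\HH(k_\alpha)$ such that
\[
\Lambda_\beta H_\beta\Lambda_\beta^{-1}=I-S^* .
\]
For $\operatorname{Re}s>-1/2$, this operator maps $x^s(-\log x)^\beta$ to a nonzero multiple of the kernel at $\bar s/(1+\bar s)$. The map $s\mapsto\bar s/(1+\bar s)$ is a bijection from this half-plane onto $\D$.

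The subspace $M=(\Lambda_\beta\mathcal N)^\perp$ is invariant under $S$. Corollary~\ref{cor:standard} gives finite sets $A_j$ with $\Lambda_\beta\mathcal N=\liminf_jE_{A_j}$. When $\beta\le0$, they can be chosen with $P_{A_j}\to P_M$ strongly. Take
\[
\Sigma_j=\{\bar\lambda/(1-\bar\lambda):\lambda\in A_j\}
\]
and apply $\Lambda_\beta^{-1}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AD} E. Abakumov and E. Doubtsov, Moduli of holomorphic functions and logarithmically convex radial weights, \emph{Bull. Lond. Math. Soc.} 47 (2015), 519--532.

\bibitem{AM} J. Agler and J. E. McCarthy, Beurling's theorem for the Hardy operator on $L^2[0,1]$, arXiv:2206.03462.

\bibitem{ARS} A. Aleman, S. Richter and C. Sundberg, Analytic contractions, nontangential limits, and the index of invariant subspaces, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3369--3407.

\bibitem{CFG} B. Chen, X. Fang and F. Guo, The Brown--Shields conjecture: two approximation theorems and a counterexample, arXiv:2611.16997.

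\bibitem{DSS} R. G. Douglas, H. S. Shapiro and A. L. Shields, Cyclic vectors and invariant subspaces for the backward shift operator, \emph{Ann. Inst. Fourier} 20 (1970), 37--76.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{EK} P. Erd\H os and T. K\H ov\'ari, On the maximum modulus of entire functions, \emph{Acta Math. Acad. Sci. Hungar.} 7 (1956), 305--317.

\bibitem{FGY} Fu, Guo and Yan, work on coanalytic models of logarithmic Hardy operators, quoted here from \cite[Sections~1 and~4.3]{LLZ}.

\bibitem{HS} H. Hedenmalm and A. Shields, Invariant subspaces in Banach spaces of analytic functions, \emph{Michigan Math. J.} 37 (1990), 91--104.

\bibitem{LLZ} Z. Lin, Y. Lu and C. Zu, Weak approximate spectral synthesis in radial weighted Bergman spaces and hyponormal weighted shifts, arXiv:2611.39403, version of November 2026.

\bibitem{LR} S. Luo and S. Richter, Hankel operators and invariant subspaces of the Dirichlet space, \emph{J. Lond. Math. Soc.} 91 (2015), 423--438.

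\bibitem{Nik} N. K. Nikol'skii, Two problems on spectral synthesis, \emph{Zap. Nauchn. Sem. LOMI} 81 (1978).

\bibitem{Pisier} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Exp. V, \'Ecole Polytechnique.

\bibitem{Richter} S. Richter, Invariant subspaces in Banach spaces of analytic functions, \emph{Trans. Amer. Math. Soc.} 304 (1987), 585--616.

\bibitem{Rudin} W. Rudin, A generalization of a theorem of Frostman, \emph{Math. Scand.} 21 (1967), 136--143.

\bibitem{Sh00} S. M. Shimorin, Approximate spectral synthesis in the Bergman space, \emph{Duke Math. J.} 101 (2000), 1--39.

\bibitem{Sh03} S. Shimorin, On Beurling-type theorems in weighted $l^2$ and Bergman spaces, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1777--1787.

\bibitem{Yil} F. Yilmaz, Approximation of invariant subspaces in some Dirichlet-type spaces, \emph{Complex Anal. Oper. Theory} 12 (2018).

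\end{thebibliography}
\end{document}
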